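\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}
 {\begin{proof}\renewcommand{\qedsymbol}{$\blacktriangleleft$}}{\end{proof}}
\numberwithin{equation}{section}

\title[Slow hypergraph bootstrap percolation]{Slow hypergraph bootstrap percolation from the Chinese remainder theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In $K_{r+1}^{(r)}$-bootstrap percolation, an $r$-set becomes infected as soon as it is the only uninfected $r$-subset of some $(r+1)$-set.
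Espuny D\'iaz, Janzer, Kronenberg and Lada, and independently Hartarsky and Lichev, proved that for every $r\geq3$ the maximum running time of this process on $n$ vertices is $\Theta(n^r)$.
We give a one-page proof of their theorem.
It treats all $r$ at once, with no gadgets and no case analysis, and its only tool is the Chinese remainder theorem.
The same construction shows that the order $n^r$ persists when copies of $K_k^{(r)}$ may gain up to $m$ edges at a time, provided that $k\geq r+m$.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Hypergraph bootstrap percolation} is a model for the spread of an infection, going back to the work of Bollob\'as~\cite{Bol} on weak saturation.
Fix integers $k>r\geq2$, and identify each $r$-uniform hypergraph with its set of edges.
The \emph{$K_k^{(r)}$-process} begins with an $r$-uniform hypergraph $G_0$, the \emph{initial infection}.
For $t\geq0$, we obtain $G_{t+1}$ from $G_t$ by adding every $r$-set which, for some set $S$ of $k$ vertices, is the only $r$-subset of $S$ missing from $G_t$.
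The \emph{running time} is the least $t$ with $G_{t+1}=G_t$, and $M_k^r(n)$ denotes its maximum over all initial infections on $n$ vertices.
Every step before stabilisation adds an edge, so $M_k^r(n)\leq\binom nr$.

The problem of estimating the maximum running time, posed by Bollob\'as, was first studied for graphs.
Bollob\'as, Przykucki, Riordan and Sahasrabudhe~\cite{BPRS} and Matzke~\cite{Mat} showed that $M_4^2(n)=n-3$, while Balogh, Kronenberg, Pokrovskiy and Szab\'o~\cite{BKPS} proved that $M_k^2(n)=\Theta(n^2)$ for $k\geq6$; see~\cite{FMS} for a survey.
For $r\geq3$, Noel and Ranganathan~\cite{NR} proved that $M_k^r(n)=\Theta(n^r)$ when $k\geq r+2$, and that $M_{r+1}^r(n)=\Omega(n^{r-1})$.
The remaining gap was closed in two independent papers.

\begin{theorem}[Espuny D\'iaz, Janzer, Kronenberg and Lada~\cite{EJKL}; Hartarsky and Lichev~\cite{HL}]\label{thm:main}
If\/ $r\geq3$ is fixed, then\/ $M_{r+1}^r(n)=\Theta(n^r)$.
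\end{theorem}

Both proofs begin with a $3$-uniform construction, which is verified by case analysis.
They then raise the uniformity one unit at a time, by running copies of a process alternately forwards and backwards and linking the copies with gadgets (in~\cite{EJKL} this step is quoted from~\cite{NR}).
In this note we replace all of this by a single periodic sequence of vertices, given by one formula for every~$r$.

Several ingredients of our proof come from earlier work.
Passing the infection along a chain of cliques, while excluding unintended near-cliques, is the standard approach to lower bounds~\cite{BPRS,Mat,BKPS}.
The observation that, for $r\geq3$, every pair of vertices of a near-clique already lies in an edge is used in~\cite{NR,EJKL,HL}.
Closest to ours is the construction of Hartarsky and Lichev~\cite{HL}, in which each newly infected edge has one vertex on each of $r$ paths.
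The device of colouring a periodic sequence cyclically and taking its intervals is borrowed from Criado and Santos~\cite{CS}, who applied it to linear recurrences over finite fields to build simplicial complexes of large diameter.
What we add is to interleave $r$ cycles whose lengths are, apart from a common constant factor, pairwise coprime.
The Chinese remainder theorem then both makes the chain long and rules out unintended cliques.

Our argument also applies to the stronger infections introduced in~\cite{EJKL}.
Call a $k$-set \emph{$m$-completable} in $G$ if at most $m$ of its $r$-subsets are missing from $G$.
Each step of the \emph{$(K_k^{(r)},m)$-process} adds all $r$-subsets of all $m$-completable $k$-sets, and $M_{(K_k^{(r)},m)}(n)$ denotes its maximum running time on $n$ vertices.

\begin{theorem}\label{thm:multi}
If\/ $r\geq3$, $m\geq1$ and\/ $k\geq r+m$ are fixed, then\/ $M_{(K_k^{(r)},m)}(n)=\Theta(n^r)$.
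\end{theorem}

For $m=1$ this includes the theorem of Noel and Ranganathan.
The case $(r,m,k)=(3,2,5)$ was proved in~\cite{EJKL} by a separate construction.

Section~\ref{sec:simple} contains the complete proof of Theorem~\ref{thm:main}.
We adapt it to Theorem~\ref{thm:multi} in Section~\ref{sec:multi}, and end with some comments and a question.

\section{A short proof for simple infections}\label{sec:simple}

We first describe the idea.
Take a sequence of vertices, and call any $r+1$ consecutive terms a window.
Infect all $r$-subsets of windows, except those made of $r$ consecutive terms.
Each window now lacks exactly two edges, and shares one of these with each neighbouring window.
One further edge therefore starts an infection that travels along the sequence.

To fit a long sequence on few vertices, we read from $r$ cyclic lists in turn.
The lists have lengths $4p_1,\dots,4p_r$, where the $p_i$ are pairwise coprime and of order $n$, so the period has order $n^r$.
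Reusing vertices could create near-cliques which are not windows, and we prevent this with a colouring.
The colours force a near-clique to look like a window.
Any $r$ vertices with consecutive colours do occur consecutively somewhere in the sequence, and the first of them determines the last vertex of the near-clique.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the lower bound needs proof.
Let $N$ be a positive multiple of $r!$, and set $p_i\coloneqq iN+1$ for $1\leq i\leq r$.
The numbers $4r,p_1,\dots,p_r$ are pairwise coprime: a prime dividing two of them would divide $4r$ or some $(j-i)N$ with $0<j-i<r$, and hence $N$, whereas each $p_i$ is coprime to $N$.
Extend the notation to all $i\in\mathbb Z$ by $p_{i+r}=p_i$, and define
\[
v_i\coloneqq(i\bmod 4r,\ i\bmod p_i),\qquad
e_i\coloneqq\{v_i,\dots,v_{i+r-1}\},\qquad
W_i\coloneqq\{v_i,\dots,v_{i+r}\}.
\]
We call the sets $W_i$ \emph{windows}, and the first coordinate of a vertex its \emph{colour}.
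Since $p_i$ depends only on the colour of $v_i$, we have $v_i=v_j$ if and only if $i\equiv j\pmod{4rp_i}$.
Thus $V\coloneqq\{v_i:i\in\mathbb Z\}$ has $4(p_1+\dots+p_r)$ elements and, as $p_{i+r}=p_i$,
\begin{equation}\label{eq:shift}
v_i=v_j\quad\Longrightarrow\quad v_{i+r}=v_{j+r}.
\end{equation}
The colours in $e_i$ determine $i$ modulo $4r$, and its second coordinates then determine $i$ modulo each of $p_1,\dots,p_r$.
Hence, writing $L\coloneqq4rp_1\cdots p_r$,
\begin{equation}\label{eq:period}
e_i=e_j\quad\Longleftrightarrow\quad i\equiv j\pmod L.
\end{equation}

\begin{claim}\label{cl:window}
Let\/ $S$ be a set of\/ $r+1$ vertices, any two of which lie in a common window.
Then\/ $S$ is a window.
\end{claim}

\begin{claimproof}
The colours in $S$ are distinct, and any two are at distance at most $r$ on the cycle $\mathbb Z_{4r}$.
They therefore lie in the half of this cycle centred at one of them.
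Distances within this half are the same as on a path, so the colours are consecutive.
Write $S=\{u_0,\dots,u_r\}$, where $u_h$ has colour $a+h$.

The moduli $4r,p_a,\dots,p_{a+r-1}$ are pairwise coprime.
By the Chinese remainder theorem, there is an $i\equiv a\pmod{4r}$ such that $i+h$ is congruent modulo $p_{a+h}$ to the second coordinate of $u_h$ for every $0\leq h<r$.
In other words, $u_h=v_{i+h}$ for $0\leq h<r$.

Finally, $u_0$ and $u_r$ lie in a common window, and their colours force $u_0=v_j$ and $u_r=v_{j+r}$ for some $j$.
Since $v_j=u_0=v_i$, \eqref{eq:shift} gives $u_r=v_{i+r}$, and so $S=W_i$.
\end{claimproof}

Let $B$ consist of all $r$-subsets of windows which are not of the form $e_j$, and let $G_0\coloneqq B\cup\{e_0\}$.
The only $r$-subsets of $W_i$ outside $B$ are $e_i$ and $e_{i+1}$.
Indeed, every other one contains $v_i$ and $v_{i+r}$, and no $e_j$ contains two colours at distance $r$.
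We show by induction that, for all $t\geq0$,
\begin{equation}\label{eq:process}
G_t=B\cup\{e_i:|i|\leq t\}.
\end{equation}
Assume this for $t$, and let $S$ be an $(r+1)$-set with exactly one $r$-subset missing from $G_t$.
Each pair of vertices of $S$ lies in $r-1\geq2$ of its $r$-subsets, hence in an edge of $G_t$, and hence in a window.
By Claim~\ref{cl:window}, $S$ is a window.
So the next step does precisely the following: whenever exactly one of $e_i$ and $e_{i+1}$ is infected, it infects the other.
This gives~\eqref{eq:process} for $t+1$.

By~\eqref{eq:period} and~\eqref{eq:process}, the running time is $L/2>N^r$.
Given a large $n$, take $N$ maximal subject to $|V|\leq n$, so that $N=\Theta(n)$.
Adding $n-|V|$ isolated vertices does not affect the process, and so $M_{r+1}^r(n)=\Omega(n^r)$.
\end{proof}

\begin{remark}\label{rem:constant}
Although this is not needed for Theorem~\ref{thm:main}, a little more care gives
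\begin{equation}\label{eq:constant}
M_{r+1}^r(n)\geq(r-o(1))\Bigl(\frac n{2r}\Bigr)^r.
\end{equation}
For comparison, the construction in~\cite{HL} gives the same bound with $2$ in place of the factor $r$, and the one in~\cite{EJKL} gives $(4/729-o(1))n^3$ for $r=3$, where~\eqref{eq:constant} gives $(1/72-o(1))n^3$.

To prove~\eqref{eq:constant}, use $2r$ colours instead of $4r$.
By the prime number theorem, we may take $p_1,\dots,p_r$ to be distinct primes of size $(1-o(1))n/(2r)$ and at most $n/(2r)$.
Then $|V|\leq n$ and $L/2=rp_1\cdots p_r$.
The only step to be redone is showing that an $(r+1)$-set $S$ is a window if at least $r$ of its $r$-subsets lie in windows.

Call two colours \emph{opposite} if they differ by $r$.
The only opposite pair in a window is formed by its two ends.
Since $v_{j+2r}\neq v_j$, \eqref{eq:shift} shows that these ends cannot occur in the reverse order in another window.
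Hence all windows through a given opposite pair have the same set of colours.
The $r+1$ colours of $S$ are distinct, so $S$ contains an opposite pair, which must be of the form $v_j,v_{j+r}$.
It suffices to show that $S$ has colours $j,\dots,j+r$, since the last two paragraphs of the proof of Claim~\ref{cl:window} then apply.
This is clear if each other vertex of $S$ shares a window with both $v_j$ and $v_{j+r}$.
That always holds for $r\geq4$, as each triple in $S$ then lies in at least two of its $r$-subsets.

If $r=3$ and the colours are not as required, we may write $S=\{v_j,v_{j+3},x,y\}$, where $x$ has colour $j+1$ or $j+2$, $y$ has colour $j+4$ or $j+5$, and both $\{v_j,x,y\}$ and $\{v_{j+3},x,y\}$ lie in windows.
If $x$ and $y$ are opposite, these two windows have the same set of colours, which then contains two opposite pairs.
If not, one of the two triples has three colours of equal parity.
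Neither can happen for four consecutive elements of $\mathbb Z_6$.
\end{remark}

\section{The same construction for multiple infections}\label{sec:multi}

To allow $m$ edges to be infected together, we only need longer windows and more colours.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
The upper bound $\binom nr$ still holds.
For the lower bound, suppose first that $k=r+m$.
Let $N$ be a positive multiple of $m\cdot r!$, define $p_i$ as before, and set
\[
v_i\coloneqq(i\bmod 4rm,\ i\bmod p_i),\qquad
W_i\coloneqq\{v_i,\dots,v_{i+k-1}\},\qquad
L\coloneqq4rm\,p_1\cdots p_r.
\]
Define $V$, $e_i$, $B$ and $G_0$ from these as in Section~\ref{sec:simple}.
The numbers $4rm,p_1,\dots,p_r$ are pairwise coprime, so $|V|=\Theta(N)$ and both~\eqref{eq:shift} and~\eqref{eq:period} remain true.
Comparing colours shows that the $r$-subsets of $W_i$ outside $B$ are exactly $e_i,\dots,e_{i+m}$.

\begin{claim}\label{cl:long}
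Let\/ $S$ be a set of\/ $k$ vertices, any two of which lie in a common window.
Then\/ $S$ is a window.
\end{claim}

\begin{claimproof}
The colours in $S$ are distinct and at pairwise distance at most $k-1\leq rm$ on $\mathbb Z_{4rm}$, so they are consecutive, as in Claim~\ref{cl:window}.
List $S$ as $u_0,\dots,u_{k-1}$ in order of colour.
The Chinese remainder theorem gives an $i$ with $u_h=v_{i+h}$ for $h<r$.
For $h\geq r$, the vertices $u_{h-r}$ and $u_h$ share a window, so they equal $v_j$ and $v_{j+r}$ for some $j$.
By~\eqref{eq:shift} and induction on $h$, we get $u_h=v_{i+h}$ for all $h$.
\end{claimproof}

Each pair of vertices in a $k$-set lies in $\binom{k-2}{r-2}=\binom{r+m-2}{m}\geq m+1$ of its $r$-subsets.
So, as long as all infected edges lie in windows, Claim~\ref{cl:long} shows that only windows can be $m$-completable.
Moreover, $W_i$ is $m$-completable exactly when one of $e_i,\dots,e_{i+m}$ is infected.
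By induction, $G_t=B\cup\{e_i:|i|\leq mt\}$ for all $t$.
The running time is thus $L/(2m)>N^r$, and we conclude as before.

For larger $k$ we add universal vertices, as was done for $m=1$ in~\cite{BKPS,NR}.
Given $G$, let $G^+$ be obtained by adding a new vertex $w$ and all $r$-sets containing it.
If a $k$-set $S$ is $m$-completable in $G$, then so is $S\cup\{w\}$ in $G^+$.
Conversely, if a $(k+1)$-set $X$ is $m$-completable in $G^+$, then each of its missing $r$-subsets lies in a $k$-subset of $X\setminus\{w\}$, and this $k$-set is $m$-completable in $G$.
Hence, if $G_0,G_1,\dots$ is a $(K_k^{(r)},m)$-process, then $G_0^+,G_1^+,\dots$ is a $(K_{k+1}^{(r)},m)$-process.
It follows that $M_{(K_{k+1}^{(r)},m)}(n+1)\geq M_{(K_k^{(r)},m)}(n)$, and induction on $k$ finishes the proof.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:main} needs $r\geq3$ at just one point: deleting an edge from $K_{r+1}^{(r)}$ leaves every pair of vertices covered.
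This fails for a triangle, and indeed $M_3^2(n)$ is only logarithmic in $n$ (see~\cite{BPRS}).

The leading constant, asked for in~\cite{EJKL}, remains undetermined.
Liu, Nie, Piga and Sch\"ulke~\cite{LNPS} recently proved that $M_k^r(n)\leq(\pi+o(1))\binom nr$, where $\pi$ is the Tur\'an density of $K_k^{(r)}$ with one edge removed.
We have no reason to think that~\eqref{eq:constant} is sharp.

Finally, the condition $k\geq r+m$ in Theorem~\ref{thm:multi} cannot be weakened when $r=3$ and $m=2$, since $M_{(K_4^{(3)},2)}(n)$ is linear in $n$~\cite{EJKL}.
We do not know whether the same threshold is correct for larger~$m$.

\begin{problem}
Is\/ $M_{(K_{m+2}^{(3)},m)}(n)=o(n^3)$ for every fixed\/ $m\geq3$?
\end{problem}

\end{document}
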